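# Carlson's depth conjecture fails at every prime, with unbounded defect in depth two

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carlson conjectured that the depth of the mod $p$ cohomology ring of a finite group equals the least dimension $\omega$ of an associated prime. A computer-assisted counterexample with $p=2$, depth $2$ and $\omega=3$ was found in 2026. For every prime $p$ we construct explicit $p$-groups of depth $2$ with $\omega$ arbitrarily large. So the conjecture fails at all odd primes, and at no prime does any function of the depth bound $\omega$. We also determine all pairs $(\operatorname{depth},\omega)$ that occur for $2$-groups. No machine computation is used.

## 1. Introduction

Let $k=\mathbb F_p$ and $H^*(G)=H^*(G;k)$. For a finite group $G$ put
$$d(G)=\operatorname{depth}H^*(G),\qquad \omega(G)=\min\{\dim H^*(G)/\mathfrak q:\mathfrak q\in\operatorname{Ass}H^*(G)\}.$$
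Neither number changes under extension of $k$, and $d(G)\le\omega(G)$. Carlson [C, Question 3.1] asked whether equality always holds. This became known as his depth conjecture.

**Previous results.** Carlson proved equality in Krull dimension two, and Schafer [S] proved it when the dimension exceeds the depth by one. If $G$ is a $p$-group whose centre has rank $z$, then $d(G)\ge z$ by Duflot [D], and Green [G] proved that $d(G)=z$ if and only if $\omega(G)=z$. In particular,
$$\text{for a finite $p$-group,}\qquad \omega(G)\ge2\ \Longrightarrow\ d(G)\ge 2.\tag{1.1}$$

Dai, Deng, Shi, Wu and Yang [DDSWY] disproved the conjecture at $p=2$. They showed by computer that $\mathrm{SmallGroup}(128,859)$ has $d=2$ and $\omega\geq3$. Dai and Chao [DC] showed that $\omega=3$, and obtained the pairs $(d,\omega)=(m+2,m+3)$ by adding direct factors $C_2$. Direct powers of the same group give the pairs $(2m,3m)$. To my knowledge, no counterexample was known at an odd prime, and none with $\omega>\frac32 d$.

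**New results.** All wreath products $A\wr P=A^P\rtimes P$ use the regular action of $P$. A homomorphism $\chi:A\to\mathbb Z/p$ induces one on $A\wr P$, again written $\chi$, which is trivial on $P$ and sums over the coordinates of $A^P$. We start from the reduction map $\chi:\mathbb Z/p^2\to\mathbb Z/p$.

**Theorem A.** *Let $p$ be any prime and $r\ge1$. Put $s=\lceil\log_2p\rceil$, $C=C_{p^{r+1}}$ and $P_r=C_{p^2}\times C_p^{r-1}$. Let $K$ be the kernel of $\chi$ on*
$$\big((\cdots(\mathbb Z/p^2\wr C)\wr\cdots)\wr C\big)\wr P_r\qquad(s\text{ copies of }C).$$
*Then $d(K)=2$ and $\omega(K)\ge r+1$. If $p=2$, then $\omega(K)=r+2$.*

By (1.1), two is the smallest possible depth of a $p$-group counterexample. A direct factor $C_p$ raises both invariants by one, so we get a complete answer for $2$-groups.

**Corollary B.** *The pairs $(d(G),\omega(G))$ for nontrivial finite $2$-groups $G$ are exactly $(1,1)$ and the pairs $(d,w)$ with $2\le d\le w$.*

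A second, shorter construction gives exact values at all primes.

**Theorem C.** *For every prime $p$ and all $4\le d\le w$, there is a finite $p$-group $G$ with $d(G)=d$ and $\omega(G)=w$.*

For odd $p$ and $d\in\{2,3\}$, Theorem A shows that $\omega$ is unbounded, but we do not determine exactly which values occur.

Carlson's transfer argument ([C]; see also [G, §2]) shows that $H^*(G)$ is detected on the centralizers of the elementary abelian subgroups of rank $\omega(G)$. Hence the detection form of the conjecture [G, Conjecture 3.2] also fails by an arbitrary amount in depth two.

**Method.** A related mechanism appears in Carlson and Nakano's work on restricted Lie algebras [CN, Propositions 4.3 and 7.1]. They obtain small associated primes from free summands in exterior powers of the first cohomology of an abelian ideal. Classes in these summands are killed by the positive-degree cohomology of the quotient.

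We use similar classes to make a one-dimensional associated prime of $H^*(Q)/(\chi)$, where $Q=\mathbb Z/p^2\wr P$. The *ideal* $(\chi)$ then has depth two, although all its associated primes are large. It remains to place this ideal in a cohomology ring without creating small associated primes. Theorem C does so by a central extension argument like that of [CN, Theorem 3.5 and Remark 4.4]. Theorem A does so by taking further wreath products.

We also use Nakaoka's description of the cohomology of wreath products (see [E]), and divided powers of endomorphism algebras as in the theory of strict polynomial functors [FS].

## 2. Commutative algebra

The letter $S$ denotes a finitely generated, connected, commutative graded $k$-algebra concentrated in even degrees. Modules are graded. For a nonzero element $v$ of an $S$-module $L$, put $\dim v=\dim S/\operatorname{Ann}(v)$. Put
$$\omega(L)=\min_{v\neq0}\dim v,\qquad \omega(0)=\infty .$$
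This is the least dimension of an associated prime. We use the following standard facts [BH]. Modules whose depth is taken are finitely generated.

* **(F1)** If $L'\subseteq L$, then $\omega(L')\ge\omega(L)\ge\min(\omega(L'),\omega(L/L'))$.
* **(F2)** Restriction along a finite ring map preserves depth and $\dim v$. Restriction to a subalgebra cannot increase $\dim v$. So a module that is free over a polynomial subalgebra on $q$ variables has $\omega\ge q$.
* **(F3)** For a homogeneous prime $\mathfrak p$, $\operatorname{depth}L\le\operatorname{depth}L_{\mathfrak p}+\dim S/\mathfrak p$.
* **(F4)** Let $L'\subseteq L$ and $\dim S/\mathfrak p=1$. If $\operatorname{depth}L'_{\mathfrak p}=1$ and $\omega(L/L')\ge2$, then $\operatorname{depth}L_{\mathfrak p}=1$.
* **(F5)** Depth and $\omega$ are additive on external tensor products over $k$.

For (F4), note that $\mathfrak p$ is not associated to $L/L'$ and use the long exact Ext sequence. By (F2), we may compute $d(G)$ and $\omega(G)$ over any $S$ with a finite map to $H^*(G)$.

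## 3. Tensor powers

From now on $P$ denotes a group $C_{p^a}\times C_p^{\rho-1}$ with $a\ge2$. It has rank $\rho$ and order $n\ge4$. Fix a surjection $u:P\to k$ that kills all elements of order $p$.

The group $P$ permutes the factors of a tensor power $X^{\otimes P}$, with Koszul signs. Every homomorphism from a $p$-group to $k^\times$ is trivial. So the stabilizer of a monomial fixes it, and shifting the degrees in $X$ merely shifts $X^{\otimes P}$.

A *trace* is an element of the image of $\operatorname{Tr}_1^P$. A *proper trace* is a sum of elements $\operatorname{Tr}_H^P(v)$ with $H<P$ and $v$ fixed by $H$.

For an evenly graded algebra $\mathcal A$, put $\Gamma^n\mathcal A=(\mathcal A^{\otimes n})^{\mathfrak S_n}$. Inspection of orbit sums of monomials shows that $\alpha\mapsto\alpha^{\otimes n}$ is an isomorphism from $\mathcal A$ onto $(\mathcal A^{\otimes P})^P$ modulo proper traces. We obtain a surjective algebra homomorphism
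$$\varphi:\Gamma^n\mathcal A\to\mathcal A,\qquad \gamma\equiv\varphi(\gamma)^{\otimes n}\pmod{\text{proper traces}}.\tag{3.1}$$
It divides degrees by $n$.

Let $W$ be the free $kP$-resolution of $k$ obtained by tensoring the periodic resolutions of the cyclic factors. The periodicity operators give an action on $W$ of a polynomial ring $S_P$ on $\rho$ generators of degree two. Put
$$S^{[P]}=S_P\otimes\Gamma^nS .$$
Extend $\varphi$ to a surjection $S^{[P]}\to S$ by sending the augmentation ideal $S_P^+$ to zero.

**Lemma 3.1.** *Let $N$ be a finitely generated $S$-module that is free over a graded polynomial subalgebra $k[f_1,\dots,f_q]$, with $q\ge1$. Consider the $S^{[P]}$-module $U=H^*(P,N^{\otimes P})$ and its submodule $T\subseteq H^0(P,N^{\otimes P})$ of traces.*

1. *$\omega(T)\ge qn$.*
2. *$\omega(U/T)\ge\rho+q$ and $\omega(U)\ge\rho+q$.*
3. *For each nonzero homogeneous $v\in N$ there is a homogeneous $v'\in U\setminus T$ with $\dim v'\le\rho+\dim v$.*

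*Proof.* (1) The module $N^{\otimes P}$ is free over a polynomial subalgebra of $S^{\otimes n}$ on $qn$ variables, and $S^{\otimes n}$ is finite over $\Gamma^nS$.

(2) Choose a $k$-basis of $N$ consisting of monomials in the $f_i$ times free generators. By Shapiro's lemma, $U$ is the sum, over the orbits of basis tensors, of the cohomology of their stabilizers. The free orbits give $T$.

Let $v\in U\setminus T$. It has a nonzero component at an orbit with stabilizer $H\neq1$. Let $F$ be the span of the $H$-fixed basis tensors. Then $v$ has nonzero image under restriction followed by projection:
$$U/T\longrightarrow H^*(H,N^{\otimes P})/\operatorname{Tr}_1^H(N^{\otimes P})\longrightarrow H^*(H)\otimes F .$$
The middle term is a module over $S_P\otimes(S^{\otimes P})^H$, which is finite over $S^{[P]}$.

For each $i$ and each coset of $H$, take the tensor with $f_i$ in the positions of that coset and $1$ elsewhere. The second map is linear over $S_P$ and these $q|P:H|$ elements. The module $F$ is free over the polynomial ring they generate. Also $H^*(H)$ is a Cohen–Macaulay $S_P$-module of dimension $\operatorname{rank}H$. So the class of $v$ in $U/T$ has dimension at least
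$$\operatorname{rank}H+q|P:H|\ \ge\ \rho+q.$$
The bound for $U$ follows from (1) and (F1).

(3) Let $\varepsilon=u\prod_\eta\beta(\eta)\in H^*(P)$, where $\beta$ is the Bockstein and $\eta$ runs over $H^1(P)\setminus ku$. Each $\beta(\eta)$ is a non-zero-divisor, so $\varepsilon\ne0$. It restricts to zero on every maximal subgroup, so it annihilates proper traces.

The element $v'=\varepsilon\, v^{\otimes P}$ is nonzero and lies outside $T$. By (3.1), $\gamma v'=\varepsilon\,(\varphi(\gamma)v)^{\otimes P}$ for $\gamma\in\Gamma^nS$. Thus $S^{[P]}v'$ is a quotient of $S_P\otimes S/\operatorname{Ann}(v)$. ∎

Let $\Lambda=(ky\xrightarrow{\ \cong\ }ky')^{\otimes P}$, with differential $\partial$. This complex is exact. Up to shift it has two descriptions, according to the parity of $y$:

* the exterior algebra on symbols $\xi_g$ ($g\in P$), with $\partial$ multiplication by $\xi=\sum_g\xi_g$;
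* the exterior algebra on symbols $[g]$, that is, the augmented chain complex of the simplex with vertex set $P$.

Call a homogeneous $x\in\Lambda^P$ **good** if
$$x\text{ is a trace},\qquad x\notin\partial(\Lambda^P),\qquad x\in\partial(\Lambda^H)\ \text{ for all }H<P .$$
It suffices to check the last condition for maximal $H$. Since a good $x$ is a trace, each of its monomials involves both $y$ and $y'$.

**Lemma 3.2.** *If $P$ is cyclic, then $x=\xi\wedge\xi_u$ is good, where $\xi_u=\sum_g u(g)\xi_g$. Good elements also exist for every $P=P_r$.*

*Proof.* *Cyclic $P$.* We have $h\xi_u=\xi_u-u(h)\xi$. So $x=\partial\xi_u$ is invariant, and $\xi_u$ is fixed by the unique maximal subgroup. The coefficient of $\xi_g\wedge\xi_h$ in $x$ is $u(h)-u(g)$. It vanishes if $\{g,h\}$ has a nontrivial stabilizer, so $x$ is a trace. Finally $x\ne0$, while the invariants of degree one are the multiples of $\xi$, and $\partial\xi=0$.

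*$P=P_r$ with $p$ odd.* In the simplicial description take $x=\sum_g[g]$. Edges have free orbits, and $\partial\operatorname{Tr}_1^P([g]\wedge[h])=0$. So $x\notin\partial(\Lambda^P)$. If $H$ has index $p$, the sum of the vertices in a transversal is a cycle, hence a boundary. Applying $\operatorname{Tr}_1^H$ gives $x\in\partial(\Lambda^H)$.

*$P=P_r$ with $p=2$.* Write simplices as subsets. Let $g$ generate the factor $C_4$, and take $x=\sum_{h\in P}\{h,hg\}$.

Define a functional on invariant $1$-chains by sending the orbit sum of $\{h,h'\}$ to $u(h)+u(h')$. This is also its value on $\operatorname{Tr}_1^P\{h,h'\}$, because $u$ kills involutions. Triangles have free orbits, so the functional vanishes on boundaries of invariant $2$-chains. Its value on $x$ is $1$.

Let $H$ have index two. If $g\notin H$, then
$$x=\partial\sum_{h\in H}\{h,hg,hg^2\},$$
since the edges $\{h,hg^2\}$ cancel in pairs. If $g\in H$, choose $e\notin H$. Then
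$$x=\partial\sum_{h\in H}\big(\{h,hg,hge\}+\{h,he,hge\}\big).\qquad∎$$

## 4. Complexes over $k[[t]]$

### Blocks

Put $O=k[[t]]$. A *complex* $D$ will mean a nonnegatively graded cochain complex of finitely generated free $O$-modules. By Smith normal form, $D$ is a direct sum of *blocks*:

* a block of type $j\ge0$ is $Oy\to Oy'$ with $dy=t^jy'$;
* a block of type $\infty$ is a single copy of $O$.

Put $M(D)=H^*(D/tD)$. The generators of the blocks of nonzero type form a basis of it. Define the following natural subquotients, which come from the $t$-adic Bockstein spectral sequence:
$$I_j=\ker\big(t^j:M(D)\to H^*(D/t^{j+1}D)\big),\qquad B_j=I_j/I_{j-1},$$
$$Z_j=\operatorname{im}\big(H^*(D/t^{j+1}D)\to M(D)\big).$$
Here $I_j$ is spanned by the $y'$ of the blocks of types $1,\dots,j$. The space $Z_j$ is spanned by all basis elements except the $y$ of those blocks. The Bockstein $y\mapsto y'$ gives a natural isomorphism $Z_{j-1}/Z_j\cong B_j$.

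The $t$-adic filtration of $H^*(D/t^pD)$ has subquotients
$$Z_{p-1-l}/I_l\qquad(0\le l\le p-1).\tag{4.1}$$
The last of these, $M(D)/I_{p-1}$, is a subspace of $H^*(D/t^pD)$.

**Lemma 4.1.** *Let $H\le P$, and let $(L,\partial)$ be a nonnegatively graded complex of finite-dimensional $kH$-modules. Suppose that $\partial$ is the $H$-trace of a $k$-linear operator. Give $L\otimes O$ the differential $t^c\partial$, with $c\ge1$, and put $X=\operatorname{Hom}_H(W,L\otimes O)$. Then*
$$I_l(X)=0\quad(l<c),\qquad I_l(X)=\partial(L^H)\subseteq H^0(H,L)\quad(c\le l<2c).$$

*Proof.* Write the differential of $X$ as $\delta+t^c\partial$. The class of a $\delta$-cocycle $v$ lies in $I_l$ if and only if one can solve
$$t^lv\equiv(\delta+t^c\partial)\sum_i t^iv_i\pmod{t^{l+1}}.$$
For $l<c$ this says $v=\delta v_l$. For $c\le l<2c$ it gives $v=\delta v_l+\partial v_{l-c}$ with $\delta v_{l-c}=0$, and every such $v$ occurs. So $I_l=\partial H^*(H,L)$. A trace operator factors through a projective module, and therefore acts as zero on $H^{>0}(H,L)$. ∎

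### The wreath construction

Put
$$D^{[P]}=\operatorname{Hom}_P(W,D^{\otimes P}),$$
with the tensor power taken over $O$. The complex $D/tD$ is the sum of $M(D)$ and an acyclic complex. Therefore
$$M(D^{[P]})=H^*(P,M(D)^{\otimes P}).\tag{4.2}$$

Let $\mathcal E$ be the $k$-algebra spanned by the $O$-linear chain maps $D\to D$ of even degree, possibly negative. Let $\mathcal A=\mathcal A(D)$ be its image in $\operatorname{End}M(D)$. The algebra $(\mathcal E^{\otimes P})^P$ acts on $D^{[P]}$. Composing with the inclusion of the summand $M(D)^{\otimes P}$ and the projection onto it shows that the induced action on (4.2) is the evident one through $(\mathcal A^{\otimes P})^P$. The same argument shows that (4.2) is natural in $D$.

The map $\mathcal E\to\mathcal A$ has a linear section, so $\Gamma^n\mathcal E\to\Gamma^n\mathcal A$ is onto. Hence **$\Gamma^n\mathcal A$ acts on $M(D^{[P]})$ and preserves every $I_j(D^{[P]})$.**

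An *$S$-complex* is a complex $D$ with an action of $S$ by $O$-linear chain maps such that

* $M(D)$ is finitely generated over $S$, and
* $D\cong k[f]\otimes\bar D$ as complexes of $k[f]$-modules, for some homogeneous $f\in S$ of positive degree and some complex $\bar D$.

Then all $M(D)/I_l$ and all $B_j(D)$ are free over $k[f]$. Moreover $D^{[P]}$ is an $S^{[P]}$-complex, with $f^{\otimes n}$ in the role of $f$. Indeed, finite generation follows from (4.2). Also $k[f]^{\otimes P}=k[f^{\otimes n}]\otimes Y$ equivariantly, where $Y$ is spanned by the monomials with least exponent zero.

### The groups

Put $A_0=\mathbb Z/p^2$, $S_0=k[z]$ with $|z|=2$, and
$$D_0=k[z]\otimes(O\xrightarrow{\,t\,}O),$$
with the two copies of $O$ in degrees $0$ and $1$. Suppose $(A,S,D)$ is obtained from $(A_0,S_0,D_0)$ by repeatedly applying
$$(A,S,D)\mapsto(A\wr P,\ S^{[P]},\ D^{[P]}).$$
Then there is a finite ring map $S\to H^*(A)$, and as $S$-modules
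$$M(D)=H^*(A),\qquad I_1(D)=\chi H^*(A),\qquad H^*(D/t^pD)=H^*(\ker\chi).\tag{4.3}$$

To see this, let $g\in A$ act on $R=O/t^p$ by $(1+t)^{\chi(g)}$, so that $R\cong k[A/\ker\chi]$. We claim that $D/t^pD=\operatorname{Hom}_A(V,R)$ for a free resolution $V$ of $k$ on which $S$ acts by chain maps.

For $A_0$, take the periodic resolution. Its differentials act on $R$ by $t$ and by $t^{p^2-1}=0$. For $A\wr P$, take $W\otimes V^{\otimes P}$.

The action on $V$ defines $S\to H^*(A)$, and it induces the cup product action on cohomology with any coefficients. The third formula in (4.3) is now Shapiro's lemma. The second holds because the connecting map of $0\to k\to R/t^2\to k\to0$ is multiplication by $\pm\chi$.

On a wreath product $A\wr P$, the class $\chi$ is a transfer from the base group. Hence
$$I_1(D^{[P]})\ \text{ consists of traces in } H^0(P,M(D)^{\otimes P}).\tag{4.4}$$

At each stage, $\mathfrak p$ denotes the kernel of the composite $S\to S_0$ of the maps $\varphi$. It is a homogeneous prime with $\dim S/\mathfrak p=1$.

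## 5. Transporting a module through a wreath product

Fix a good $x\in\Lambda^P$ and an integer $m\ge1$. For a block $b=(Oy_b\to Oy_b')$ of type $m$, the complex $b^{\otimes P}$ is a shift of $\Lambda\otimes O$ with differential $t^m\partial$. We use the same identification for all blocks of the same parity. Let $x_b\in b^{\otimes P}$ correspond to $x$.

**Proposition 5.1.** *Let $D$ be an $S$-complex and $m\le l<2m$. The linear map*
$$\lambda:B_m(D)\to M(D^{[P]})/I_l(D^{[P]}),\qquad y_b'\mapsto x_b,$$
*is injective. Its image is killed by $S_P^+$, and*
$$\gamma\lambda(v)=\lambda(\varphi(\gamma)v)\qquad\text{for }\gamma\in\Gamma^n\mathcal A(D).$$
*In particular, the image is isomorphic to $B_m(D)$ viewed as an $S^{[P]}$-module through $\varphi$.*

*Proof.* The complexes $b^{\otimes P}$ are distinct $P$-stable direct summands of $D^{\otimes P}$. By Lemma 4.1, each contributes $\partial(\Lambda^P)$ to $I_l$. Since $x\notin\partial(\Lambda^P)$, the map $\lambda$ is injective. Since $x$ is a trace, $S_P^+$ kills $x_b$.

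Next we show that proper traces in $(\mathcal A^{\otimes P})^P$ kill $x_b$ modulo $I_l$. Let $H<P$ and $\gamma\in(\mathcal A^{\otimes P})^H$. Lift $\gamma$ to $\tilde\gamma\in(\mathcal E^{\otimes P})^H$, using a linear section. As $x$ is good, there is $v\in(b^{\otimes P})^H$ with $dv=t^mx_b$. Then
$$d\operatorname{Tr}_H^P(\tilde\gamma v)=t^m\operatorname{Tr}_H^P(\tilde\gamma)\,x_b$$
in the subcomplex $(D^{\otimes P})^P$ of $D^{[P]}$. So $\operatorname{Tr}_H^P(\gamma)x_b\in I_m\subseteq I_l$.

By (3.1), it remains to prove that
$$\alpha^{\otimes n}x_b=\lambda(\alpha y_b')\quad\text{modulo }I_l,\qquad\text{for }\alpha\in\mathcal A .$$
Both sides depend only on the restriction of $\alpha$ to $M(b)$. Both are additive in $\alpha$, because the cross terms in $(\alpha+\alpha')^{\otimes n}$ form a proper trace. So we may assume that $\alpha$ comes from a homogeneous chain map from $b$ to a single block $b'$ of nonzero type.

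Suppose first that $b'$ has finite type $j$ and that the degrees line up, so that $\alpha y_b=cy_{b'}$ and $\alpha y_b'=c'y_{b'}'$. Then $ct^j=c't^m$. If $j=m$, then $c=c'$. Both sides equal $\bar c\,x_{b'}$, where $\bar c\in k$ is the residue of $c$, since $\bar c^{\,n}=\bar c$. If $j\ne m$, then $t$ divides $c$ or $c'$, so $\alpha$ kills $y_b$ or $y_b'$ modulo $t$.

In all other situations $\alpha$ kills $y_b$ or $y_b'$ for degree reasons.

Thus, outside the case of lined-up blocks of equal type, $\alpha^{\otimes n}x_b=0$, because every monomial of $x$ involves both generators. In these cases $\alpha y_b'$ also has no component along the generator $y'$ of a block of type $m$, so it is zero in $B_m(D)$. ∎

**Corollary 5.2.** *Let $Q=\mathbb Z/p^2\wr P$, where $P$ has a good element. Put $M=H^*(Q)$ and $I=\chi M=B_1(D_0^{[P]})$. Then*
$$\operatorname{depth}I_{\mathfrak p}=1,\qquad \operatorname{depth}M/I=1,\qquad\operatorname{depth}M\ge2,\qquad \operatorname{depth}I=2 .$$

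*Proof.* Let $L=\Lambda\otimes k[z]^{\otimes P}$ and $J=L^P$. By Lemma 4.1, $I=\partial J$. This module is killed by $S_P^+$, so we may work over $\Gamma^nk[z]=k[\sigma_1,\dots,\sigma_n]$, where the $\sigma_i$ are the elementary symmetric functions. The prime corresponding to $\mathfrak p$ is $(\sigma_1,\dots,\sigma_{n-1})$. It has height at least two.

The module $J$ is the kernel of a map between free modules, so it has depth at least two at this prime. By Proposition 5.1, $J/\partial J$ contains $\lambda(B_1(D_0))\cong k[z]$, so it has depth zero there. Hence $\operatorname{depth}I_{\mathfrak p}=1$.

The module $M/I$ is free over $k[\sigma_n]$ and has $\mathfrak p$ as an associated prime, so its depth is one. Lemma 3.1 and (1.1) give $\operatorname{depth}M\ge2$. Therefore $\operatorname{depth}I\ge2$, and (F3) gives equality. ∎

## 6. Proof of Theorem C

Elementary abelian groups give the case $d=w$. Using direct factors $C_p$, it therefore suffices to treat $d=4$ and $w\ge5$. Write $w=r+r'+3$ with $1\le r\le r'\le r+1$.

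Put $Q=\mathbb Z/p^2\wr P_r$ and $n=|P_r|$. Let $I\subseteq T\subseteq M=H^*(Q)$ be the ideal $(\chi)$ and the module of traces; see (4.4). Use primes for the same objects with $r'$ in place of $r$. Note that $n'\ge n\ge2r+2\ge r+r'+1$.

Let $G$ be the central extension of $Q\times Q'$ by $C_p$ with class $\theta=\chi\otimes\chi'$. Both characters lift to $\mathbb Z/p^2$, so $\beta\theta=0$.

In the Lyndon–Hochschild–Serre spectral sequence, the generator $\tau\in H^1(C_p)$ transgresses to $\theta$. Hence $\beta\tau$ transgresses to zero and is represented by a class $c\in H^2(G)$. Thus
$$E_3=k[c]\otimes(\operatorname{coker}\theta\ \oplus\ \tau\ker\theta),$$
where $\theta$ acts on $M\otimes M'$ by multiplication. Rows $0$ and $1$ support no further differentials, so $E_3=E_\infty$. The classes represented in these two rows form an $M\otimes M'$-submodule $F$ of $H^*(G)$ with
$$H^*(G)\cong k[c]\otimes F,\qquad 0\to (M\otimes M')/(I\otimes I')\to F\to\ker\theta\to0 .$$

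*Depth.* By Corollary 5.2, the submodule $I\otimes(M'/I')$ of $F$ has depth $3$. The quotient is filtered by $(M/I)\otimes M'$ and $\ker\theta$. The first has depth at least $3$. The second has depth at least $4$, since it is the kernel of a surjection $M\otimes M'\to I\otimes I'$. So $\operatorname{depth}F=3$ and $d(G)=4$.

*Associated primes.* The module $F$ has a filtration with subquotients
$$I\otimes(T'/I'),\quad (T/I)\otimes T',\quad T\otimes(M'/T'),\quad (M/T)\otimes M',\quad\ker\theta .$$
By Lemma 3.1 and Corollary 5.2, the first two have $\omega\ge n+1$, and the others have $\omega\ge r+r'+2$. So $\omega(F)\ge r+r'+2$.

Lemma 3.1(3) gives $v\in M\setminus T$ and $v'\in M'\setminus T'$ of dimensions at most $r+1$ and $r'+1$. The image of $v\otimes v'$ in $F$ is nonzero. Hence $\omega(F)=r+r'+2$ and $\omega(G)=w$. ∎

## 7. Excluding small associated primes

**Lemma 7.1.** *Let $D$ be an $S$-complex with $\omega(B_j(D))\ge w$ for $1\le j\le l$. Let $e\in\mathcal A=\mathcal A(D)$ be the projection onto the blocks of type greater than $l$, including type $\infty$. If $U$ is a graded $\Gamma^n\mathcal A$-module with $e^{\otimes n}U=0$, then $\omega(U)\ge w$ over $\Gamma^nS$.*

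*Proof.* The algebra $\mathcal A$ preserves the flag
$$0=I_0\subseteq\dots\subseteq I_l\subseteq Z_l\subseteq\dots\subseteq Z_0=M(D).$$
Let $\mathcal A_0$ be its image in $\operatorname{End}(Z_l/I_l)$. Let $\mathcal A_1$ be the product, over $1\le j\le l$, of the algebras spanned by all even-degree linear endomorphisms of $B_j$.

The natural map $\mathcal A\to\mathcal A_0\times\mathcal A_1$ sends $e$ to $(1,0)$. It is onto, because an even-degree endomorphism of $B_j$ lifts to a chain map that is zero off the blocks of type $j$. Its kernel is nilpotent: since $Z_{j-1}/Z_j\cong B_j$, the kernel acts as zero on every step of the flag. Consequently
$$\Gamma^n\mathcal A\longrightarrow\Gamma^n(\mathcal A_0\times\mathcal A_1)=\prod_{i=0}^n\Gamma^{n-i}\mathcal A_0\otimes\Gamma^i\mathcal A_1$$
is onto with nilpotent kernel. It sends $e^{\otimes n}$ to the identity of the factor $i=0$.

Filtering $U$ by powers of the kernel and using (F1), we may assume that $U$ is a module over a single factor, with $i\ge1$. Then $\Gamma^nS$ acts through its finite extension $\Gamma^{n-i}S\otimes\Gamma^iS$. By (F2), it suffices to show that $\omega(U)\ge w$ over $\Gamma^iS$.

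Suppose $\mathfrak q\subset\Gamma^iS$ is an associated prime of dimension less than $w$. Choose a homogeneous prime $\mathfrak Q$ of $S^{\otimes i}$ over $\mathfrak q$. Let $\mathfrak q_1$ be its contraction to the first tensor factor. Then $\dim S/\mathfrak q_1<w$, so $\mathfrak q_1$ lies in no associated prime of $B_1\oplus\dots\oplus B_l$.

By prime avoidance, $\mathfrak q_1$ contains a homogeneous element $h$ that acts injectively on all these $B_j$. Then $h$ has a left inverse in $\mathcal A_1$. So $h^{\otimes i}$ has a left inverse in $\Gamma^i\mathcal A_1$ and acts injectively on $U$. But $h^{\otimes i}\in\mathfrak Q\cap\Gamma^iS=\mathfrak q$, a contradiction. ∎

Evaluation at $1\in W_0=kP$ is a chain map $D^{[P]}\to D^{\otimes P}$. For groups it is restriction to the base group. Let $U_j$ be the kernel of the induced map
$$B_j(D^{[P]})\to B_j(D^{\otimes P}).$$
It is stable under $S^{[P]}$ and $\Gamma^n\mathcal A$.

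**Lemma 7.2.** *Let $D$ be an $S$-complex and $j\ge1$.*

1. *$\omega(B_j(D^{[P]})/U_j)\ge n$.*
2. *If $e$ is the projection onto the blocks of type greater than $j/2$, then $e^{\otimes n}U_j=0$.*

*Proof.* (1) We have $B_j(D^{\otimes P})=k[f]^{\otimes P}\otimes B_j(\bar D^{\otimes P})$. Apply (F1) and (F2).

(2) By naturality, it suffices to show that $U_j=0$ when all blocks of $D$ have type greater than $j/2$.

The $P$-complex $D^{\otimes P}$ is a direct sum of complexes $\operatorname{Ind}_H^P\big(\bigotimes_{g\in P}b_g\big)$, where $g\mapsto b_g$ is a family of blocks with stabilizer $H$. We treat each summand separately, using $\operatorname{Hom}_P(W,\operatorname{Ind}_H^P-)=\operatorname{Hom}_H(W,-)$.

Let $Y$ be the set of $g$ for which $b_g$ has finite type $j_g$. If $Y$ is empty, the summand contributes nothing to $B_j$. Otherwise $\bigotimes b_g$ is, up to shift, the exterior algebra on $O^Y$. Its differential is multiplication by
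$$\sum_{g\in Y}t^{j_g}\xi_g=t^c\eta,\qquad c=\min_{g\in Y} j_g>j/2 .$$

The group $H$ acts freely on $Y$. So $O^Y=OH\otimes_O O^{Y/H}$ and $\eta=(\sum_{h\in H}h)\otimes v$, where $v$ has a unit coordinate. After a change of basis of $O^{Y/H}$, we may take $v$ to be a basis vector. The complex then has the form in Lemma 4.1.

Since $j<2c$, that lemma shows that the summand contributes to $B_j(D^{[P]})$ only if $j=c$. In that case its contribution is $\partial(L^H)$, which embeds in $\operatorname{Ind}_H^PL$. The corresponding summand of $I_{j-1}(D^{\otimes P})$ is zero. So the map on $B_j$ is injective. ∎

## 8. Proof of Theorem A

Both $C$ and $P_r$ have order $n=p^{r+1}\ge r+2$. Put $D_{i+1}=D_i^{[C]}$.

**Proposition 8.1.** *For every $i\ge1$:*

1. *$\omega(B_j(D_i))\ge n$ for $1\le j<2^i$.*
2. *$B_{2^{i-1}}(D_i)$ has depth one at $\mathfrak p$.*

*Proof.* (1) The statement is vacuous for $i=0$. Assume it for $i$, and let $j<2^{i+1}$. Lemma 7.2(2) and Lemma 7.1, applied to $D_i$ with $l=\lfloor j/2\rfloor$, give $\omega(U_j)\ge n$. Now use Lemma 7.2(1) and (F1).

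(2) The case $i=1$ is Corollary 5.2. Assume the statement for $i$, and put $m=2^{i-1}$ and $D=D_i$. Apply Proposition 5.1 with $P=C$, $x=\xi\wedge\xi_u$ and $l=2m-1$. The image $X$ of $\lambda$ has depth one at $\mathfrak p$.

We claim that $X\subseteq B_{2m}(D^{[C]})$. Regard $\xi_u$ as a $0$-cochain in $\operatorname{Hom}_C(W,\Lambda)$. Its coboundary $\delta\xi_u$ takes values in $k\xi$. Since $\partial:k\cdot1\to k\xi$ is an isomorphism, there is a $1$-cocycle $v$ with values in $k\cdot 1$ such that $\partial v+\delta\xi_u=0$. Then
$$(\delta+t^m\partial)(v+t^m\xi_u)=t^{2m}x .$$
So every $x_b$ lies in $I_{2m}(D^{[C]})$, which proves the claim.

Since $x=\partial\xi_u$, the image of $x_b$ in $M(D^{\otimes C})$ lies in $I_m(D^{\otimes C})$. Hence $X\subseteq U_{2m}$.

By Proposition 5.1, $X$ is a $\Gamma^n\mathcal A$-submodule. By Lemma 7.2(2) and part (1), we may apply Lemma 7.1 with $l=m$ to $U_{2m}/X$. Together with Lemma 7.2(1), this gives
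$$\omega\big(B_{2m}(D^{[C]})/X\big)\ge n\ge2 .$$
Now (F4) completes the induction. ∎

For the last wreath product, put $D=D_s$, $P=P_r$ and $m=2^{s-1}$, so that
$$m\le p-1<2m=2^s.$$
Write $M,I_l$ for the modules attached to $D$, and $M',I_l',Z_l'$ for those attached to $D^{[P]}$. By Proposition 8.1, $\omega(B_j(D))\ge n$ for $1\le j\le p-1$.

By (4.1) and (4.3), $H^*(K)$ is filtered by the modules $Z'_{p-1-l}/I'_l\subseteq M'/I_l'$ for $0\le l\le p-1$. It contains $M'/I'_{p-1}$ as a submodule.

**Step 1: $\omega(K)\ge r+1$.** Fix $0\le l\le p-1$. Let $D''$ be the quotient of $D$ by the blocks of type $0$ and by the terms $Oy'$ of the blocks of types $1,\dots,l$. Then $M(D'')=M/I_l$. The differential of $D''$ is divisible by $t^{l+1}$, so $I_l((D'')^{[P]})=0$. By naturality, the projection $M\to M/I_l$ induces a map
$$\pi_l:M'/I_l'\longrightarrow H^*\big(P,(M/I_l)^{\otimes P}\big).$$
It is linear over $S^{[P]}$ and over $\Gamma^n\mathcal A$, because $\mathcal A$ preserves $I_l$.

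The target has $\omega\ge r+1$ by Lemma 3.1. The projection $e:M\to M$ onto the blocks of type greater than $l$ factors through $M/I_l$. So $e^{\otimes n}$ kills $\ker\pi_l$, and Lemma 7.1 gives $\omega(\ker\pi_l)\ge n$. Thus $\omega(M'/I_l')\ge r+1$ for each $l$, and $\omega(K)\ge r+1$.

**Step 2: $d(K)=2$.** Choose a good element for $P_r$ and apply Proposition 5.1 with $l=p-1$. We get a submodule
$$X=\lambda(B_m(D))\subseteq M'/I'_{p-1}\subseteq H^*(K).$$
It has depth one at $\mathfrak p$, by Proposition 8.1(2).

Every monomial of $x_b$ involves $y_b'\in I_{p-1}$, so $X\subseteq\ker\pi_{p-1}$. Lemma 7.1 applies to $(\ker\pi_{p-1})/X$ and shows that it has $\omega\ge n$. The remaining subquotients of $H^*(K)/X$ are the image of $\pi_{p-1}$ and the modules $Z'_{p-1-l}/I_l'$ with $l<p-1$. By Step 1, they have $\omega\ge r+1\ge2$.

By (F4), $H^*(K)$ has depth one at $\mathfrak p$. By (F3), $d(K)\le2$. Step 1 and (1.1) give $d(K)=2$.

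**Step 3: $\omega(K)=r+2$ when $p=2$.** Here $s=1$ and $M=H^*(\mathbb Z/4\wr C)$, and there is an exact sequence
$$0\to M'/I_1'\to H^*(K)\to Z_1'\to0 .$$
By Corollary 5.2, $M$ is free over a polynomial subalgebra on two generators. Let $T\subseteq M'$ be the module of traces. It contains $I_1'$ by (4.4). Lemma 3.1 with $q=2$ shows that $M'$, its submodule $Z_1'$, and $M'/T$ all have $\omega\ge r+2$.

The map $\pi_1$ sends $T/I_1'$ into the traces in $(M/I_1)^{\otimes P}$, which have $\omega\ge n$. Its kernel also has $\omega\ge n$. Hence $\omega(K)\ge r+2$.

Finally, apply Lemma 3.1(3) twice, starting from $1\in M(D_0)$, which has dimension one. This gives an element of $M'\setminus T$ of dimension at most $1+1+r$. Its image in $M'/I_1'$ is nonzero. So $\omega(K)=r+2$. ∎
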